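\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Antidirected trees, one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that more than $(k-1)n$ arcs in an $n$-vertex
digraph force every antidirected tree with $k$ arcs. Stein and
Trujillo-Negrete showed this for digraphs avoiding three orientations of
$K_{2,\lceil k/12\rceil}$, and the general case was obtained in 2026 from
GPT-6 Astra's proof of the Erd\H os--S\'os conjecture. That argument and its
simplifications use an induction on rooted trees with two different steps,
one moving the root and one gluing two trees together. Our induction has a
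single step, which adds an arbitrary leaf greedily.
\end{abstract}

\section{Introduction}

The Erd\H os--S\'os conjecture~\cite{Erdos} from the 1960s asserts that
average degree greater than $k-1$ forces a graph to contain all trees with
$k$ edges. In digraphs, a linear number of arcs can only force
\emph{antidirected} trees, those in which each vertex is a source or a sink.
Graham~\cite{Graham} proved that for these trees a linear number is indeed
enough. In 2013, Addario-Berry, Havet, Linhares Sales, Reed and
Thomass\'e~\cite{AHLRT} conjectured that the threshold is $(k-1)n$, where $n$
is the order of the host and $k$ is the number of arcs of the tree.

Stein and Trujillo-Negrete~\cite{ST} confirmed this for hosts with small
common neighbourhoods, extending a theorem of Balasubramanian and
Dobson~\cite{BD} on graphs. Call a digraph \emph{$\mathcal K_{2,s}$-free} if
it has no subdigraph that is an orientation of $K_{2,s}$ in which each
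vertex of the class of size two is a source or a sink.

\begin{theorem}[Stein and Trujillo-Negrete~\cite{ST}]\label{thm:ST}
Let $k\ge 1$ and $s=\lceil k/12\rceil$. If a $\mathcal K_{2,s}$-free digraph
$D$ of order $n$ has more than $(k-1)n$ arcs, then each antidirected tree
with $k$ arcs embeds in $D$.
\end{theorem}

Their proof passes to a subdigraph with suitable degrees, and continues with
a long case analysis governed by the two largest degrees of the tree.

In 2026, the AI model GPT-6 Astra proved the Erd\H os--S\'os conjecture by
counting vertex orderings (see~\cite[Appendix~B.4]{AB}, and the
expositions~\cite{Cummings,Wood}). Santos, Stein and
Williams~\cite[Section~6]{SSW}, Riordan and Scott~\cite{RS}, and
Frederickson~\cite{Fred} independently adapted the argument to digraphs;
\cite{Fred} also reports such an adaptation by GPT-6 Astra itself. As a
result, the forbidden subdigraphs are now known to be unnecessary.

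\begin{theorem}[\cite{Fred,RS,SSW}]\label{thm:main}
Let $k\ge 1$. If a digraph $D$ of order $n$ has more than $(k-1)n$ arcs,
then each antidirected tree with $k$ arcs embeds in $D$.
\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}, and hence of its special
case Theorem~\ref{thm:ST}. The proof relies on no other result. Applied to
symmetric digraphs, it also yields the Erd\H os--S\'os conjecture.

The simplest earlier proofs we know of are those in~\cite{RS}
and~\cite{Fred}. Both estimate, for a rooted tree and a random ordering of
the host, how many arcs delimit a segment containing a rooted copy of the
tree. Both need two separate arguments. The first moves the root across an
arc. The second splits the tree at its root, applies the induction hypothesis
to both parts, and makes the two copies disjoint using a bijection on
orderings, defined through the shortest segment that contains one of the
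parts. In our proof the induction is on unrooted trees, and it deletes
whichever leaf we like. There is no case distinction on the tree and no
gluing, and we never ask whether a segment contains a copy of a tree. These
steps are replaced by one encoding, which bounds the number of times a greedy
extension fails.

Some of the ingredients are inherited. Counting over all vertex orderings,
cutting an ordering at the first suitable vertex, and losing at most $n!$
objects per arc all come from GPT-6 Astra's proof. Growing a tree by
advancing to the next neighbour in an ordering goes back to Perles' argument
for caterpillars (see~\cite{MP}), which was carried over to digraphs
in~\cite{ST}. Our contribution is the choice of the objects to be counted
(Definition~\ref{def:layout}), together with the encoding that this choice
permits.

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:notation}
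fixes notation. The whole proof is in Section~\ref{sec:proof}, which does not
depend on the overview.

\section{Overview}\label{sec:overview}

Suppose we embed a rooted tree greedily along an ordering of the host. The
root goes to the first vertex. Then, reading from left to right, each further
vertex of the tree goes to the next vertex that is correctly joined to the
image of its parent. Before placing a child of $t$, we skip a list of
vertices that are of no use to $t$. So $t$ collects one such list per child,
which makes $\deg(t)-1$ lists, plus one more if $t$ is the root.

Apart from this one extra list, these numbers do not depend on the root, just
as in the familiar reversibility of random walks indexed by a tree. We
therefore forget the root, and count embeddings in which each $t$ has
$\deg(t)-1$ lists of useless vertices, with all remaining vertices kept in two
unrestricted lists $A$ and $B$.

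To attach a new leaf at a vertex $w$, we search $B$ for a suitable image. If
there is none, then $B$ is useless to $w$, so it can serve as the extra list
that makes $w$ the root. We then have precisely the record of a greedy
embedding started at $w$, with $A$ as the unread part of the ordering. Each
ordering has at most one such record, so there are at most $n!$ failures.

For example, take the path $u\to v\leftarrow w$, with images $x,y,z$
respectively, and let $L$ be the list of $v$. Failures to add a leaf at $w$,
and at $v$, are encoded by the orderings
\[
z\;B\;y\;L\;x\;A \qquad\text{and}\qquad y\;L\;x\;B\;z\;A,
\]
respectively. In the first of these, $y$ can be recognised as the first
out-neighbour of $z$, and $x$ as the first in-neighbour of $y$ that comes
after $y$.

\section{Notation}\label{sec:notation}

Digraphs are finite and have no loops or parallel arcs, although opposite
arcs are allowed. We write $a(D)$ for the number of arcs of $D$, and $N^+(x)$
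and $N^-(x)$ for the out- and in-neighbourhood of a vertex $x$ of $D$. A
\emph{list} is a possibly empty sequence of distinct vertices of $D$.
Juxtaposition denotes concatenation.

Let $T$ be an antidirected tree with at least one arc. Neighbours and degrees
in $T$ refer to the underlying undirected tree. An \emph{embedding} of $T$ in
$D$ is an injection $f\colon V(T)\to V(D)$ taking arcs to arcs. For
$t\in V(T)$, set $N_f(t):=N^+(f(t))$ if $t$ is a source, and
$N_f(t):=N^-(f(t))$ if $t$ is a sink. As $T$ is antidirected,
\begin{equation}\label{eq:nbr}
f(t')\in N_f(t)\quad\text{for every neighbour $t'$ of $t$ in $T$.}
\end{equation}

\section{Embedding $T$}\label{sec:proof}

\begin{definition}[Layout]\label{def:layout}
A \emph{layout} of $T$ in $D$ consists of an embedding $f$ of $T$ in $D$, two
lists $A$ and $B$, and a list $L(t,i)$ for each $t\in V(T)$ and
$1\le i<\deg_T(t)$, such that
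\begin{enumerate}[label=(\roman*)]
\item the lists partition $V(D)\setminus f(V(T))$, with empty parts allowed;
and
\item no list $L(t,i)$ contains a vertex of $N_f(t)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
Let $D$ be a digraph of order $n\ge2$, and let $T$ be an antidirected tree
with $k\ge1$ arcs. Then $T$ has at least $\big(a(D)-(k-1)n\big)(n-1)!$
layouts in $D$.
\end{lemma}

The theorems follow at once, so we deduce them first.

\begin{proof}[Proof of Theorems~\ref{thm:ST} and~\ref{thm:main}]
If $a(D)>(k-1)n$, then $n\ge 2$ and the bound in Lemma~\ref{lem:count} is
positive. So $T$ has a layout in $D$, and in particular an embedding.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use induction on $k$. If $k=1$, the only lists are $A$ and $B$. There are
$a(D)$ embeddings, $(n-2)!$ orders for the other vertices, and $n-1$ places
to cut such an order into $A$ and $B$. This gives $a(D)(n-1)!$ layouts.

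Now let $k\ge2$. Take a leaf $\ell$ of $T$, let $w$ be its neighbour, and set
$T':=T-\ell$ and $d:=\deg_{T'}(w)$. Call a layout of $T'$ \emph{stuck} if $B$
contains no vertex of $N_f(w)$.

If a layout of $T'$ is not stuck, write $B=L\,y\,B'$, where $y$ is the first
vertex of $B$ in $N_f(w)$. Setting $f(\ell):=y$ and $L(w,d):=L$, and
replacing $B$ with $B'$, we obtain a layout of $T$. Concatenation undoes this
operation, so it is injective. By the induction hypothesis, it now suffices
to show that at most $n!$ layouts of $T'$ are stuck.

Root $T'$ at $w$, and fix an enumeration $w=t_0,t_1,\dots,t_{k-1}$ of its
vertices in which parents precede their children. Given a stuck layout, set
$L(w,d):=B$. Now each vertex $t$ of $T'$ has exactly as many lists $L(t,i)$
as it has children, and all of these lists avoid $N_f(t)$. Put $M_j:=L(t,i)$
if $t_j$ is the $i$th child of $t$ in our enumeration. By~(i),
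\[
\pi:=f(t_0)\;M_1\;f(t_1)\;M_2\;f(t_2)\;\cdots\;M_{k-1}\;f(t_{k-1})\;A
\]
is an ordering of $V(D)$.

The layout can be read off from $\pi$. Indeed, $f(t_0)$ is the first vertex
of $\pi$. Suppose $f(t_0),\dots,f(t_{j-1})$ are known, and let $t$ be the
parent of $t_j$. Then $N_f(t)$ is known. This set avoids $M_j$, and it
contains $f(t_j)$ by~\eqref{eq:nbr}. So $f(t_j)$ is the first vertex of
$N_f(t)$ that comes after $f(t_{j-1})$ in $\pi$. Thus $\pi$ determines $f$,
and with it the lists $M_1,\dots,M_{k-1},A$, which are all the lists of the
layout. Hence at most $n!$ layouts of $T'$ are stuck.
\end{proof}

\end{document}
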